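\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\D{\mathfrak{D}}
\def\w{\mathfrak{w}}
\def\Gal{\mathrm{Gal}}
\def\Lie{\mathrm{Lie}}
\def\Gdiv{\Gamma^{\mathrm{div}}}
\def\sn{\smallskip\noindent}

\begin{document}
\begin{center}
{\LARGE Small heights in cyclotomic and $p$-adic towers

\smallskip
over fields of bounded root discriminant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that, if $\F$ is an algebraic extension of $\Q$ of bounded root discriminant, then the field generated over $\F$ by all roots of unity has the Bogomolov property. When $\F$ is Galois over a number field, one may adjoin in addition the fields cut out by finitely many semisimple, finitely ramified $p$-adic representations. The proof reduces these statements to a recent height inequality of OpenAI.
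\end{abstract}

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height, and let $\mu$ be the group of all roots of unity in $\bar\Q$. A subfield $L$ of $\bar\Q$ has the {\it Bogomolov property}, or property (B), if $h$ has a positive lower bound on $L^\times\smallsetminus\mu$ (\cite{BZ}). Amoroso and Dvornicich (\cite{AD}) proved (B) for $\Q(\mu)$. Recently Jha and Thangadurai (\cite{JT}), and independently Chen (see \cite{JT}, \S1.9), deduced from a theorem of OpenAI (\cite{OA}) that every field of bounded root discriminant has (B). This answered a question of Ellenberg. Our first result contains both statements:

\begin{theorem}\label{thm:1}
Let $\F$ be an algebraic extension of $\Q$ of bounded root discriminant. Then $\F(\mu)$ has property {\rm(B)}.
\end{theorem}

Here $\F$ has {\it bounded root discriminant} if $|\mathrm{disc}\,F|^{1/[F:\Q]}$ is bounded as $F$ runs over the number fields in $\F$. It need not be Galois over any number field. The main examples are the maximal unramified extension $K^{\mathrm{ur}}$ of a number field $K$, and its maximal tamely ramified extension unramified outside a finite set.

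Neither of the known methods applies to $\F(\mu)$. The method of \cite{AD}, and its generalizations in \cite{AZ} and \cite{ADZ}, need some power of a Frobenius element to be central, and we have no such information on $\F$. The inequality of \cite{OA} loses about $\log\ell$ for each new prime $\ell$ that ramifies. Accordingly, Theorem H of \cite{JT}, on composita with virtually nilpotent towers, allows only finitely many ramified primes.

It matters that the roots of unity are adjoined last, for the maximal unramified extension of $\Q(\mu)$ does not have (B). Indeed, let $\ell$ be an odd prime and $q$ the least prime $\equiv1\pmod{\ell^2}$. Then $q^{1/\ell}$ generates an unramified extension of $\Q(\mu_{\ell q})$, and its height tends to $0$ by Linnik's theorem.

Following Habegger's theorem on elliptic curves over $\Q$ (\cite{Ha}), one asks for which Galois representations $\rho$ of a number field $K$ the fixed field $K(\rho)$ of $\ker\rho$ has (B). Positive answers are known under hypotheses on the local image at $p$ (\cite{AT}, \cite{CT}; see the survey \cite{Te}). Radicals are an obstruction. For a finitely generated group $\Gamma\subset K^\times$, put
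$$
\Gdiv=\{\gamma\mid\gamma^n\in\Gamma\text{ for some }n\ge1\},\qquad
\Gamma_p=\{\gamma\mid\gamma^{p^n}\in\Gamma\text{ for some }n\ge0\}.
$$
A conjecture of R\'emond (\cite{Re}) predicts that $h$ has a positive lower bound on $K(\Gdiv)^\times\smallsetminus\Gdiv$. Its analogue for roots taken at finitely many primes is proved in \cite{CDPT}, after a first case in \cite{Am}. Our second result treats these towers together, over $\F(\mu)$, with no local hypothesis at $p$:

\begin{theorem}\label{thm:2}
Let $K$ be a number field, $\F/K$ a Galois extension of bounded root discriminant, $\Gamma\subset K^\times$ a finitely generated group, and $S$ a finite set of prime numbers. For each $p\in S$, let $\rho_p$ be a continuous semisimple $\Q_p$-representation of $\Gal(\bar\Q/K)$ which is unramified outside a finite set of places. Let $L$ be the compositum of $\F(\mu)$ and of the fields $K(\rho_p)$ and $K(\Gamma_p)$ for $p\in S$. Then $h$ has a positive lower bound on $L^\times\smallsetminus\Gdiv$.
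\end{theorem}

For $\Gamma=\{1\}$ this says that $L$ has (B). The representation which cuts out $\Q(\mu_{p^\infty},2^{1/p^\infty})$ shows that semisimplicity cannot be omitted. The finiteness of $S$ is a limitation of our method: we obtain neither R\'emond's conjecture itself nor (B) for the full torsion field of an abelian variety. Unlike \cite{JT}, we also do not treat elements of bounded degree over $L$.

Starting from elements of very small height, we proceed in three steps:

\sn
(1) we remove the roots of unity of order prime to a fixed integer;

\sn
(2) we remove the deep wild ramification at the remaining primes;

\sn
(3) we arrive in a field of bounded root discriminant, where such elements do not exist.

\sn
The main new point is (1). It rests on a lower bound for heights in $F(\zeta)$ which is uniform in the number field $F$ and uses no Frobenius element (Theorem \ref{thm:gap}). The preprints \cite{OA} and \cite{JT} enter only in (3), through Theorem \ref{thm:spectral}, which we quote without proof.

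Section 2 collects what we need on ramification. Step (1) and Theorem \ref{thm:1} are in Section 3, and step (2) and Theorem \ref{thm:2} in Section 4. Section 5 gives some consequences.

\medskip\noindent
{\it Convention.} A place $w$ of a number field $F$ above $p$ is identified with the valuation such that $w(p)=1$. Its {\it weight} is $n_w=[F_w:\Q_p]/[F:\Q]$. Ramification refers to finite places.

\section{Preliminaries}

For an extension $E/F$ of number fields with different $\D_{E/F}$, put
$$
\delta_p(E/F)=\log p\sum_{w|p}n_w\,w(\D_{E/F}),\qquad
\delta(E/F)=\sum_p\delta_p(E/F),
$$
where $w$ runs over places of $E$. These quantities are non-negative and additive in towers. The number $\delta(F):=\delta(F/\Q)$ is the logarithm of the root discriminant of $F$. We recall that
\begin{equation}\label{eq:cyc}
\delta(\Q(\mu_{p^k}))=\Bigl(k-\frac1{p-1}\Bigr)\log p\qquad(k\ge1).
\end{equation}

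\begin{lemma}\label{lem:base}
For any finite extension $F'/F$, we have $\delta_p(EF'/F')\le\delta_p(E/F)$.
\end{lemma}

\begin{proof}
Complete at a place of $EF'$ above $p$, and write $\O_E=\O_F[x]$ for the resulting local rings. Let $f$ and $g$ be the minimal polynomials of $x$ over the completions of $F$ and $F'$. Then $\D_{EF'/F'}$ divides $g'(x)$, which divides the generator $f'(x)$ of $\D_{E/F}$. Now sum over the places.
\end{proof}

In particular, a finite extension of a field of bounded root discriminant again has bounded root discriminant.

For a Galois extension of a $p$-adic field $k$ with group $D$, we write $D^{(u)}=D^{ue}$. Here $e$ is the absolute ramification index of $k$, and $D^t$ is the ramification filtration in the upper numbering. This filtration is compatible with quotients.

\begin{lemma}\label{lem:local}
Let $k'/k$ be a finite Galois extension of $p$-adic fields with group $D$, and let $u>0$.

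\sn
(i) If $D^{(u)}\ne1$, then $w(\D_{k'/k})\ge u/2$. If $D^{(u)}=1$, then $w(\D_{k'/k})\le u+1$.

\sn
(ii) For $\sigma\in D^{(u)}$ and $x\in k'^\times$, we have
$w(\sigma x/x-1)\ge\int_0^u|D^{(t)}|^{-1}dt$.
\end{lemma}

\begin{proof}
We use \cite{Se}, Chap.\ IV. In the upper numbering, the formula for the different reads
$w(\D_{k'/k})=\int_{-1/e}^\infty(1-|D^{(t)}|^{-1})\,dt$, and this gives (i). In (ii), the order of $\sigma x/x-1$ with respect to a uniformizer of $k'$ is at least $\psi(ue)=\int_0^{ue}(D^0:D^t)\,dt$. Divide by $e|D^0|$.
\end{proof}

The following statements are Theorem 1.2 and Corollary B of \cite{JT}, where they are derived from \cite{OA}, Theorem 2.1.

\begin{theorem}\label{thm:spectral}
(i) Let $F$ be a number field, $\alpha\in F^\times\smallsetminus\mu$, and $m\ge1$ an integer. Then
$$
2m\,h(\alpha)+\sum_p\log p\sum_{w|p}n_w\max\{0,\,w(\D_{F/\Q})-w(m)\}\ >\ 0.2157 .
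$$

\sn
(ii) Every algebraic extension of $\Q$ of bounded root discriminant has property {\rm(B)}.
\end{theorem}

\section{Cyclotomic extensions}

For an extension $E/F$ of number fields, put
$$
\Delta(E/F)=\log[E:F]-\delta(E/F).
$$
Silverman's inequality (\cite{Si}) bounds the height of a generator of $E/F$ from below when $\Delta(E/F)$ is negative, and the bound deteriorates with the degree. Cyclotomic extensions lie at the boundary of this range. For them we prove a bound independent of the degree:

\begin{theorem}\label{thm:gap}
Let $F$ be any number field, $\zeta$ a root of unity, and $E=F(\zeta)$. If $\alpha\in E^\times$ is not of the form $\zeta^s\beta$ with $s\in\Z$ and $\beta\in F$, then
$$
2h(\alpha)+\Delta(E/F)\ \ge\ \frac1{1152}.
$$
\end{theorem}

Put $n=[E:F]$ and $\theta=2h(\alpha)+\Delta(E/F)$. For each embedding $\sigma:F\to\C$, define a hermitian form on $E\otimes_{F,\sigma}\C$ by
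$$
\langle x,y\rangle_\sigma=\frac1n\sum_{\tau|\sigma}
\frac{\tau(x)\overline{\tau(y)}}{\max(1,|\tau\alpha|)^2}\qquad(x,y\in E),
$$
where $\tau$ runs over the extensions of $\sigma$ to $E$. All the vectors $\zeta^i$ and $\alpha\zeta^i$ have norm $\le1$. We write $\mathrm{Av}_\sigma$ for the average over $\sigma$. We write $\|\cdot\|_1$ for the trace norm, which for a hermitian matrix is the sum of the absolute values of its eigenvalues.

\begin{lemma}\label{lem:gram}
Let $x_1,\dots,x_t$ be $F$-linearly independent elements, each of the form $\zeta^i$ or $\alpha\zeta^i$, and let $A_\sigma$ be their Gram matrix for $\langle\ ,\ \rangle_\sigma$. Then $\theta\ge0$ and
$$
\mathrm{Av}_\sigma\|A_\sigma-1\|_1\ \le\ 2t\sqrt{2\theta}.
$$
\end{lemma}

\begin{proof}
With the above forms, $\mathfrak a=\O_E+\alpha\O_E$ is a hermitian vector bundle of rank $n$ over $\O_F$. If $\mathcal V$ is a subbundle and $y_1,\dots,y_r\in\mathcal V$ is a basis of $\mathcal V\otimes F$, the normalized arithmetic degree of $\mathcal V$ is
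\begin{equation}\label{eq:deg}
\deg\mathcal V=\frac{\log(\mathcal V:\sum\O_Fy_i)}{[F:\Q]}
-\frac12\mathrm{Av}_\sigma\log\det(\langle y_i,y_j\rangle_\sigma).
\end{equation}
Apply this to $\mathfrak a$, with a basis $y_1,\dots,y_n$ taken in $\O_E$. We have
\begin{align*}
\log(\mathfrak a:\O_E)+\sum_{\tau:E\to\C}\log\max(1,|\tau\alpha|)&=[E:\Q]\,h(\alpha),\\
\sum_\sigma\log\bigl|\det(\tau y_i)_{\tau|\sigma,\,i}\bigr|
&=\log\Bigl(\O_E:\sum\O_Fy_i\Bigr)+\tfrac12[E:\Q]\,\delta(E/F).
\end{align*}
The factor $1/n$ in the forms contributes $\frac n2\log n$. Hence $\deg\mathfrak a=n\theta/2$.

Among the non-zero subbundles of maximal slope there is a unique largest one (\cite{Gr}). Multiplication by $\zeta$ is an $\O_F$-linear isometry of $\mathfrak a$, so it preserves this subbundle. Its generic fiber is then an $E$-subspace of $E$, and so is all of $E$. Thus $\mathfrak a$ is semistable; this use of an irreducible group of automorphisms is taken from Bost (\cite{Bo}, Appendix). In particular, the subbundle spanned by the $x_i$ has degree $\le t\theta/2$. If we put $\theta_\sigma=-t^{-1}\log\det A_\sigma$, then (\ref{eq:deg}) gives $\mathrm{Av}_\sigma\theta_\sigma\le\theta$.

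Let $\lambda_1,\dots,\lambda_t>0$ be the eigenvalues of $A_\sigma$. Since $\sum\lambda_i\le t$, we have
$$
\frac12\sum_{\lambda_i<1}(1-\lambda_i)^2\ \le\ \sum_i(\lambda_i-1-\log\lambda_i)\ \le\ t\theta_\sigma .
$$
Hence $\theta_\sigma\ge0$, and $\sum_{\lambda_i<1}(1-\lambda_i)\le t\sqrt{2\theta_\sigma}$ by the Cauchy--Schwarz inequality. Using $\sum\lambda_i\le t$ again, we obtain the same bound for $\sum_{\lambda_i>1}(\lambda_i-1)$. The lemma follows from the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $d$ be the least integer for which there is a relation
\begin{equation}\label{eq:pade}
\alpha P(\zeta)=\zeta^sQ(\zeta)
\end{equation}
with $s\in\Z$ and with $P,Q\in F[X]$ of degree $\le d$, not both zero. By linear algebra, $2d\le n$. By the assumption on $\alpha$, we have $d\ge1$. Replacing $\alpha$ by $\zeta^{-s}\alpha$, we may assume $s=0$. Consider the four families
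$$
B_1=(1,\zeta,\dots,\zeta^{d-1}),\quad B_2=\zeta^dB_1,\quad
B_3=\alpha B_1,\quad B_4=\alpha\zeta^dB_1 .
$$
Any two of them are together linearly independent over $F$. For the pairs $(B_1,B_2)$ and $(B_3,B_4)$ this holds because $2d\le n$. For the other four pairs it holds by the minimality of $d$.

Let $A_\sigma$ be the Gram matrix of all $4d$ vectors. Multiplying (\ref{eq:pade}) by $1,\zeta,\dots,\zeta^{d-1}$ gives $d$ independent linear relations among them. So $0$ is an eigenvalue of $A_\sigma$ of multiplicity at least $d$, and
$$
\|A_\sigma-1\|_1\ \ge\ d .
$$

On the other hand, let $A_\sigma^{ij}$ be the Gram matrix of $(B_i,B_j)$. The part of $X=A_\sigma^{ij}-1$ outside its two diagonal blocks is $(X-JXJ)/2$, where $J=\mathrm{diag}(1_d,-1_d)$, so it has trace norm $\le\|X\|_1$. The matrix $A_\sigma-1$ is the sum of $(A_\sigma^{12}-1)\oplus(A_\sigma^{34}-1)$ and of these off-diagonal parts for the other four pairs. Lemma \ref{lem:gram} with $t=2d$ now gives
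$$
d\ \le\ \sum_{i<j}\mathrm{Av}_\sigma\|A_\sigma^{ij}-1\|_1\ \le\ 24\,d\sqrt{2\theta}.
$$
Therefore $\theta\ge1/1152$.
\end{proof}

To apply the theorem, we measure how much of the ramification of $F$ at $p$ is not absorbed by $\Q(\mu_{p^j})$. Put
$$
e_p(F,j)=\delta_p\bigl(F(\mu_{p^j})/\Q(\mu_{p^j})\bigr)\qquad(j\ge0).
$$
This number does not change if we adjoin to $F$ roots of unity of order prime to $p$. By Lemma \ref{lem:base}, it is non-increasing in $j$, and for $F_0\subset F$ we have
\begin{equation}\label{eq:excess}
e_p(F_0,j)\ \le\ e_p(F,j)\ \le\ e_p(F_0,j)+\delta_p(F/F_0).
\end{equation}
From now on we put $\eta=2\cdot10^{-4}$.

\begin{proposition}\label{prop:down}
Let $F$ be a number field and $k\ge j\ge0$. Assume that $j\ge1$ or $p>10^5$, and that $e_p(F,j)-e_p(F,k)\le\eta$. Then every $\alpha\in F(\mu_{p^k})^\times$ with $h(\alpha)\le\eta$ lies in $\mu_{p^k}\cdot F(\mu_{p^j})^\times$.
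\end{proposition}

\begin{proof}
Only primes above $p$ ramify in $F(\mu_{p^k})/F(\mu_{p^j})$. By additivity of $\delta_p$,
$$
\Delta\bigl(F(\mu_{p^k})/F(\mu_{p^j})\bigr)\ \le\
\Delta\bigl(\Q(\mu_{p^k})/\Q(\mu_{p^j})\bigr)+e_p(F,j)-e_p(F,k).
$$
By (\ref{eq:cyc}), the first term on the right is $0$ if $j\ge1$. If $j=0$ and $p>10^5$, it is at most $(\log p)/(p-1)<\eta$. Since $4\eta<1/1152$, Theorem \ref{thm:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose a number field $F_0\subset\F$ such that $\delta(F/F_0)\le\eta/2$ for all number fields $F$ with $F_0\subset F\subset\F$. If $p>10^5$ and $p$ is unramified in $F_0$, put $j_p=0$. For each of the finitely many other primes, choose $j_p\ge1$ such that
$$
e_p(F_0,j_p)-e_p(F_0,k)\le\eta/2\qquad\text{for all }k\ge j_p .
$$
This is possible because the sequence $e_p(F_0,k)$ is non-negative and non-increasing. By (\ref{eq:excess}), we have $e_p(F,j_p)-e_p(F,k)\le\eta$ for all $F$ as above, all $p$, and all $k\ge j_p$. Put $m_0=\prod p^{j_p}$.

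Let $\alpha\in\F(\mu)^\times$ have height $\le\eta$. Then $\alpha\in F(\mu_m)$ for some such $F$ and some multiple $m$ of $m_0$. Write $m=p^km'$ with $p\nmid m'$, and apply Proposition \ref{prop:down} to the field $F(\mu_{m'})$. After multiplying $\alpha$ by a root of unity, which does not change its height, we may replace $k$ by $j_p$. Doing so for each $p\mid m$, we find that
$$
\alpha\in\mu\cdot\F(\mu_{m_0})^\times .
$$
The field $\F(\mu_{m_0})$ has bounded root discriminant, so it has (B) by Theorem \ref{thm:spectral} (ii).
\end{proof}

\section{$p$-adic representations}

In this section we prove Theorem \ref{thm:2}. The use of Sen's theorem to produce congruences appears in \cite{CT}, and it is combined with Theorem \ref{thm:spectral} for virtually nilpotent towers in \cite{JT}. The device of eliminating roots of unity by a Galois element that raises them to a fixed power comes from \cite{Ha} and \cite{CT}.

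We begin with some reductions. Only finitely many primes ramify in $\F$. Indeed, if $p$ is unramified in $K$ and ramified in a finite Galois extension $F/K$, then $\delta_p(F/K)\ge(\log p)/(2[K:\Q])$. We may enlarge $S$, taking $\rho_p$ trivial for the new primes. So we assume that $S$ contains all primes $\le10^5$, that $\Gamma$ consists of $S$-units, and that $\F$ and the $K(\rho_p)$ are unramified over $\Q$ outside $S$. We also add the cyclotomic character $\chi_p$ to $\rho_p$ as a direct summand. Put
$$
\Omega_p=K(\rho_p)K(\Gamma_p),\qquad
\Omega=\F\cdot\prod_{p\in S}\Omega_p .
$$
Then $\Omega/\Q$ is unramified outside $S$, and $L$ is generated over $\Omega$ by the roots of unity of order prime to $S$. Apply Proposition \ref{prop:down} with $j=0$ to the primes outside $S$, one at a time. It shows that
\begin{equation}\label{eq:reduce}
\alpha\in L^\times,\ \ h(\alpha)\le\eta\quad\Longrightarrow\quad\alpha\in\mu\cdot\Omega^\times .
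\end{equation}
So it suffices to treat $\Omega$.

The group $G_p=\Gal(\Omega_p/K)$ embeds in some $\mathrm{GL}_r(\Z_p)$, by the sum of $\rho_p$ and the Kummer representations attached to generators of $\Gamma$. Replace $K$ by a suitable finite extension $K'\subset\Omega$, and $\F$ by $\F K'$. This does not change $\Omega$, and it allows us to assume $G_p\subset1+p^2M_r(\Z_p)$ for all $p\in S$.

Put $G=\Gal(\Omega/K)$. The group $\Gal(\Omega/\F)$ embeds in $\prod G_p$, so it is a direct product of pro-$p$ groups $N_p$ $(p\in S)$. Each $N_p$ is normal in $G$, acts trivially on $\Omega_q$ for $q\ne p$, and will be identified with its image in $G_p$. Let
$$
T_p=N_p\cap\ker\rho_p .
$$
This is the group of the Kummer extension obtained by adjoining $\Gamma_p$ to the field $\F K(\rho_p)\prod_{q\ne p}\Omega_q$. It acts trivially on the roots of unity in $\Omega$, and
\begin{equation}\label{eq:kummer}
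g\tau g^{-1}=\tau^{\chi_p(g)}\qquad(g\in G,\ \tau\in T_p).
\end{equation}

For an integer $n\ge1$, let $H_p(n)$ be the closed subgroup of $G$ generated by the groups $D_w^{(n)}$. Here $w$ runs over all places of $\Omega$ above $p$, and $D_w$ is the decomposition group. The subgroup $H_p(n)$ is normal in $G$. Let $I_w$ be the inertia group of $w$ in $G_p$, and let $\w\subset\Lie(G_p)$ be the span of all the $\Lie(I_w)$, $w\mid p$. It is stable under conjugation, so it is an ideal.

\begin{lemma}\label{lem:sen}
There are a $\Z_p$-lattice $\Lambda\subset\w$ and an integer $b$ such that, for all large $n$, we have $H_p(n)\subset N_p$ and
$$
\exp(p^{n+b}\Lambda)\ \subset\ H_p(n)\ \subset\ \exp(p^{n-b}\Lambda).
$$
In particular, the index $(H_p(n-1):H_p(n+1))$ is bounded for large $n$.
\end{lemma}

\begin{proof}
Since $\F/K$ is Galois of bounded root discriminant, the local differents of its finite Galois subextensions are bounded. By Lemma \ref{lem:local} (i), $D_w^{(n)}$ acts trivially on $\F$ for large $n$, uniformly in $w$. Being a pro-$p$ group, it then lies in $N_p$.

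Put $I_w(n)=I_w\cap(1+p^nM_r(\Z_p))$. Sen's theorem (\cite{Sen}), applied over the completion of the maximal unramified subextension, gives a constant $c$ such that
$$
I_w(n+c)\ \subset\ D_w^{(n)}\ \subset\ I_w(n-c)
$$
for large $n$. The $I_w$ form finitely many conjugacy classes, so $c$ can be taken independent of $w$.

Choose a basis $X_1,\dots,X_s$ of $\w$ with $X_i=\log g_i$ and $g_i\in I_{w_i}$, and let $\Lambda$ be its $\Z_p$-span. For large $m$, the set $\exp(p^m\Lambda)$ is a uniform pro-$p$ group, topologically generated by the $g_i^{p^m}$, in which $\exp(p^{m+1}\Lambda)$ has index $p^s$ (\cite{DDMS}, Chaps.\ 4 and 9). The first inclusion follows since $g_i^{p^{n+c}}\in I_{w_i}(n+c)$. The second follows since
$\log I_w(n-c)\subset\w\cap p^{n-c}M_r(\Z_p)\subset p^{n-b}\Lambda$
for a suitable $b\ge c$.
\end{proof}

Fix an integer $u\ge2$ such that the inclusions of Lemma \ref{lem:sen} hold for all $n\ge u-1$ and all $p\in S$, and the index is bounded for $n\ge u$. For $\alpha\in\Omega^\times$, let $[\alpha]$ be its class in $\Omega^\times\otimes\Q$. Thus $\sigma\in G$ fixes $[\alpha]$ if and only if $\sigma\alpha/\alpha\in\mu$.

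\begin{lemma}\label{lem:cong}
There is an $\varepsilon>0$ with the following property. If $n\ge u$ and $\alpha\in\Omega^\times$ is fixed by $H_p(n+1)$ and has height $<\varepsilon$, then $H_p(n)$ fixes $[\alpha]$.
\end{lemma}

\begin{proof}
Let $B$ be a bound for the index in Lemma \ref{lem:sen}, and let $F$ be the Galois closure of $K(\alpha)/K$. The image of $H_p(n-1)$ in $\Gal(F/K)$ is a normal subgroup of order $\le B$. Let $\sigma$ lie in the image of some $D_w^{(n)}$. It is enough to show that $\beta=\sigma\alpha/\alpha$ is a root of unity.

By Lemma \ref{lem:local} (ii), integrating over $[n-1,n]$, we have $w(\sigma x/x-1)\ge1/B$ for all $x\in F^\times$. The same holds at the translates of $w$ by the centralizer of $\sigma$, which has index $\le B$ in $\Gal(F/K)$. Hence $w'(\beta-1)\ge1/B$ on a set of places $w'\mid p$ of $F$ of total weight $\ge1/(B[K:\Q])$.

If $w'(y-1)\ge t>0$, then $w'(y^p-1)\ge\min(pt,t+1)$. So there is a $j$, depending only on $B$, $p$ and $K$, such that $w'(\beta^{p^j}-1)\ge2B[K:\Q]$ at these places. If $\beta^{p^j}\ne1$, then
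$$
2\log p\ \le\ h(\beta^{p^j}-1)\ \le\ 2p^jh(\alpha)+\log2 .
$$
Thus $\varepsilon=(\log2)/(2p^j)$ has the required property.
\end{proof}

To iterate this lemma we must pass from fixed classes to fixed elements. This is where semisimplicity is used.

\begin{lemma}\label{lem:z}
There are $z\in N_p$ and an integer $a\ge2$ such that $\chi_p(z)=a$ and $\rho_p(z)$ commutes with $\rho_p(H_p(u))$. Every element of $T_pz$ has the same properties.
\end{lemma}

\begin{proof}
The Lie algebra of the image of $\rho_p$ is reductive, because $\rho_p$ is semisimple. The image $\bar\w$ of $\w$ is an ideal in it, so $\bar\w$ is the sum of its center and its derived algebra. The differential $d\chi_p$ vanishes on the derived algebra. It does not vanish on $\bar\w$, since $\chi_p(I_w)$ is open in $\Z_p^\times$. So there is a $Z\in p^{u+b}\Lambda$ with $d\chi_p(Z)\ne0$ whose image is central in $\bar\w$. The group $\exp(\Z_pZ)$ lies in $N_p$, and its image under $\chi_p$ is open and hence contains an integer $a\ge2$. Take $z$ in this group with $\chi_p(z)=a$. The last assertion holds since $\rho_p$ is trivial on $T_p$.
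\end{proof}

\begin{lemma}\label{lem:kill}
Let $z$ and $a$ be as in Lemma \ref{lem:z}, let $n\ge u$, and suppose that $H=H_p(n)$ fixes $[\alpha]$. Then:

\sn
(i) $z\alpha/\alpha$ is fixed by $H\cap T_p$.

\sn
(ii) If $\alpha$ is fixed by $H\cap T_p$, then $z\alpha/\alpha^a$ is fixed by $H$.
\end{lemma}

\begin{proof}
Put $c_\alpha(\sigma)=\sigma\alpha/\alpha\in\mu$ for $\sigma\in H$. The group $H$ is pro-$p$ and acts trivially on roots of unity of order prime to $p$. Hence the cocycle $c_\alpha$ has values in $\mu_{p^\infty}$, and
$$
c_{z\alpha}(\sigma)=z\bigl(c_\alpha(z^{-1}\sigma z)\bigr)=c_\alpha(z^{-1}\sigma z)^a .
$$
On $H\cap T_p$ the map $c_\alpha$ is a continuous homomorphism, and $z^{-1}\sigma z=\sigma^{1/a}$ by (\ref{eq:kummer}). So $c_{z\alpha}=c_\alpha$ there, which is (i). For any $\sigma\in H$, we have $z^{-1}\sigma z=\sigma\tau$ with $\tau\in H\cap T_p$ by the choice of $z$. Under the hypothesis of (ii), this gives $c_{z\alpha}=c_\alpha^a$.
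\end{proof}

For $\Sigma\subset S$, let $\Omega^\Sigma$ be the subfield of $\Omega$ fixed by $H_q(u)$ for all $q\in\Sigma$. It is Galois over $K$. We say that a subfield $M$ of $\Omega$ has {\it small points} if the infimum of $h$ on $M^\times\smallsetminus\Gdiv$ is $0$.

\begin{proposition}\label{prop:descent}
Let $p\in S\smallsetminus\Sigma$. If $\Omega^\Sigma$ has small points, then so does $\Omega^{\Sigma\cup\{p\}}$.
\end{proposition}

\begin{proof}
Put $M=\Omega^\Sigma$ and $V=M^\times\otimes\Q$. Note that $M\supset\Omega_p$. Every vector of $V$ has a finite $G$-orbit. So for each closed normal subgroup $H$ of $G$ there is a $G$-stable decomposition $V=V^H\oplus V_H$, where $V_H$ is the kernel of averaging over $H$. For the same reason, $z-a$ is injective on $V$ and on $V/(\Gamma\otimes\Q)$ for all $z\in G$ and $a\ge2$.

We first show that there are elements $\alpha\in M^\times\smallsetminus\Gdiv$ of arbitrarily small height which satisfy one of the following:

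\sn
(a) $[\alpha]\in V_{T_p}$;

\sn
(b) $\alpha$ is fixed by $T_p$.

\sn
Start with any $\alpha\in M^\times\smallsetminus\Gdiv$. If some $\tau\in T_p$ moves $[\alpha]$, then $\tau\alpha/\alpha$ satisfies (a) and has height $\le2h(\alpha)$. It is not in $\Gdiv$, since its class is a non-zero element of $V_{T_p}$.

Otherwise $\tau\mapsto\tau\alpha/\alpha$ is a continuous homomorphism $T_p\to\mu_{p^\infty}$. By Kummer theory there is a $\gamma\in\Gamma_p$ such that $\alpha/\gamma$ is fixed by $T_p$. Given $\kappa>0$, Dirichlet's approximation theorem in $\Gamma\otimes\mathbb R$ provides an integer $1\le k\le k_0$ and a $\gamma_0\in\Gamma$ with $h(\gamma^k/\gamma_0)\le\kappa$, where $k_0$ depends only on $\kappa$ and $\Gamma$. Then $(\alpha/\gamma)^k\gamma_0$ satisfies (b), is not in $\Gdiv$, and has height $\le k_0h(\alpha)+\kappa$. Choosing first $\kappa$ and then $\alpha$ proves the claim.

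Now let $\alpha$ be such an element, with $2(a+1)h(\alpha)<\varepsilon$. Let $n\ge u$ be the least integer such that $H_p(n)$ fixes $[\alpha]$; it exists by Lemma \ref{lem:sen}. Let $\pi$ be the identity of $V$ if $n=u$, and the projection onto $V_{H_p(n-1)}$ if $n>u$. Then $\pi$ commutes with $G$, and $\pi[\alpha]\ne0$.

In case (a), $\pi[\alpha]$ lies in $V_{T_p}$, so it is not fixed by the whole coset $T_pz$. We choose $z$ in this coset so that it moves $\pi[\alpha]$, and put $\alpha_1=z\alpha/\alpha$. In case (b), we put $\alpha_1=\alpha$. In both cases let
$$
\beta=z\alpha_1/\alpha_1^a .
$$
Then $\pi[\beta]\ne0$ and $h(\beta)\le2(a+1)h(\alpha)<\varepsilon$. By Lemma \ref{lem:kill}, $\beta$ is fixed by $H_p(n)$.

If $n>u$, then $H_p(n-1)$ fixes $[\beta]$ by Lemma \ref{lem:cong}, contrary to $\pi[\beta]\ne0$. Hence $n=u$, and $\beta\in\Omega^{\Sigma\cup\{p\}}$. Finally $\beta\notin\Gdiv$. In case (a) this is because $[\beta]$ is a non-zero element of $V_{T_p}$. In case (b) it is because $z-a$ is injective on $V/(\Gamma\otimes\Q)$.
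\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose the theorem is false. By (\ref{eq:reduce}), $\Omega=\Omega^\varnothing$ has small points. By Proposition \ref{prop:descent}, so does $\Omega^S$. But $\Omega^S/K$ is unramified outside $S$, and its ramification groups of index $(u)$ above $S$ are trivial. By Lemma \ref{lem:local} (i), every finite Galois subextension $F/K$ of it satisfies
$$
\delta(F)\ \le\ \delta(K)+(u+1)\sum_{p\in S}\log p .
$$
This contradicts Theorem \ref{thm:spectral} (ii).
\end{proof}

\section{Applications}

Our first application concerns the field in Ellenberg's question. For a finite set $S$ of primes, let $\Q_S^t$ be the maximal tamely ramified extension of $\Q$ unramified outside $S$, and put $N_S=\prod_{p\in S}p$. By Corollary C of \cite{JT}, the height of an element of $(\Q_S^t)^\times\smallsetminus\mu$ is at least a constant times $1/N_S$. A bound of the same order survives the adjunction of all roots of unity:

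\begin{theorem}
There is an effective absolute constant $c>0$ such that $h(\alpha)\ge c/N_S$ for all $S$ and all $\alpha\in\Q_S^t(\mu)^\times\smallsetminus\mu$.
\end{theorem}

\begin{proof}
For $p\le10^5$, let $j_p$ be the least integer with $\varphi(p^{j_p})\ge10^5$, and put $m_1=\prod_{p\le10^5}p^{j_p}$. For $p>10^5$, put $j_p=1$ if $p\in S$ and $j_p=0$ otherwise. Then $m=\prod_pp^{j_p}$ divides $m_1N_S$.

Let $F\subset\Q_S^t$ be a number field. If $j_p=0$, then $e_p(F,j_p)=0$. Otherwise $e_p(F,j_p)\le(\log p)/\varphi(p^{j_p})<\eta$, because $F(\mu_{p^{j_p}})/\Q(\mu_{p^{j_p}})$ is tamely ramified. As in the proof of Theorem \ref{thm:1}, an element $\alpha$ of height $\le\eta$ therefore lies in some $F(\mu_m)$, up to a root of unity.

This field is unramified outside $m$. At a place above $p\mid m$, its different has valuation at most
$j_p-1/(p-1)+1/\varphi(p^{j_p})\le j_p$.
So the sum in Theorem \ref{thm:spectral} (i) vanishes, and $h(\alpha)>1/(10m)$. We may take $c=1/(10m_1)$, which is less than $\eta$.
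\end{proof}

Next we record the answer to the question on Galois representations mentioned in the Introduction, in the semisimple case.

\begin{theorem}
Let $K$ be a number field, and let $M$ be one of the following extensions of $K$:

\sn
(i) $M=K(\rho)$, where $\rho$ is a semisimple $p$-adic representation unramified outside a finite set of places;

\sn
(ii) a Galois extension, unramified outside a finite set of places, whose group is a $p$-adic Lie group with reductive Lie algebra;

\sn
(iii) $M=K(A[m^\infty])$, where $A$ is an abelian variety over $K$ and $m\ge1$.

\sn
Then $M\cdot K^{\mathrm{ur}}(\mu)$ and all its finite extensions have property {\rm(B)}.
\end{theorem}

\begin{proof}
The hypotheses are preserved by finite extensions of $K$. So it suffices to apply Theorem \ref{thm:2}, with $\F=K^{\mathrm{ur}}$ and $\Gamma=\{1\}$, over a sufficiently large $K$. Case (i) is immediate. In case (ii), an open subgroup of $\Gal(M/K)$ is the product of a group $\Z_p^k$ and a group with semisimple Lie algebra on which the adjoint representation is faithful. It thus has a faithful semisimple representation, and we are reduced to (i). In case (iii), the rational Tate modules of $A$ at the primes dividing $m$ are finitely ramified, and they are semisimple by Faltings (\cite{Fa}).
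\end{proof}

\begin{remark}
In (i) and (ii), nothing is assumed at the places above $p$. The extension need not come from geometry, and the Fontaine--Mazur conjecture is not needed to exclude an infinite unramified subextension.
\end{remark}

\end{document}
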